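\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,array,booktabs,cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb F}
\newcommand{\Cm}{\mathcal C_m(q_0)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\title{{\bf Exact values and uniform bounds for the generalized covering radii of generalized Zetterberg codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

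\begin{document}
\maketitle

\begin{abstract}
The $t^{\rm th}$ generalized covering radius of a linear code is the number of parity-check columns needed, in the worst case, to span $t$ given syndromes. For the generalized Zetterberg code of length $q_0^m+1$ over $\F_{q_0}$, Li, Li, Luo, and Sun showed that this radius is $2t$ or $2t+1$ when $m$ is large. We prove that it equals $2t+1$, for every $q_0$ and every $t$, once $m\ge80q_0^{2t^2}$. The same value is attained on an explicit arithmetic progression of degrees $m$ that does not depend on $q_0$. We also treat orders that grow with $m$. For large $m$, our bounds determine every radius up to a factor $1.05$ and an additive one, and the radius is $t+O(\sqrt m)$ for all $t\ge m$. For binary Zetterberg codes, we remove the degree restriction from the upper bound $2t+1$: it fails only for $(m,t)=(3,2)$.
\end{abstract}

\section{Introduction}

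The covering radius of a linear code is the largest number of parity-check columns required to express a syndrome; see \cite{CHLL} for the classical theory. Elimelech, Firer, and Schwartz \cite{EFS} extended this parameter to a hierarchy. Their $t^{\rm th}$ \emph{generalized covering radius} $\rho_t(C)$ is the least $r$ such that any $t$ syndromes lie in the span of a single set of $r$ columns. Its geometric counterpart, the notion of a $(\rho,t)$-saturating set, is due to Alfarano, Marino, Neri, and Trombetti \cite{AMNT}.

For several classical cyclic codes with two zeros, the known bounds at a fixed order leave two candidates. Xiong and Yip \cite{XYip} proved that $\rho_t\in\{2t,2t+1\}$ for long binary double-error-correcting BCH codes. Li and Xiong \cite{LX} obtained the same alternative for long binary and ternary Melas codes, and the value $2t$ over larger fields. BCH codes of larger designed distance are treated in \cite{BZ,XYZ}.

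This paper concerns the codes introduced by Zetterberg \cite{Zet} and their nonbinary versions. Let $q_0$ be a prime power, let $m\ge1$, and write $q=q_0^m$. The generalized Zetterberg code $\Cm$ is the $q_0$-ary code of length $q+1$ and redundancy $2m$ whose parity-check columns are the elements of norm one in $\F_{q^2}$. We write $\mathcal B_m=\mathcal C_m(2)$. The ordinary covering radius was studied in \cite{Dod,SHO,SLHO,XYan} and is always at most three.

The higher radii were investigated by Li, Li, Luo, and Sun \cite{LLLS}, whose work is our starting point. Their main theorem gives
\begin{equation}\label{eq:known-upper}
 \rho_t(\Cm)\le2t+1\qquad\text{if }q_0\ge3\text{ or }m\ge2t+2,
\end{equation}
and $\rho_t(\Cm)\ge2t$ in a range that includes $t\ge2$, $m\ge t(2t-1)$. For $t\ge2$, they showed that $2t+1$ is attained in two binary cases: $t=2$ with $m\ge4$, and, with computer assistance, $t=3$ with $8\mid m$. Our first result decides between the two candidates for every field and every order.

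\begin{theorem}\label{thm:exact}
Let $q_0$ be a prime power and let $t\ge1$. Then
\[\rho_t(\Cm)=2t+1\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $m\ge80\,q_0^{2t^2}$.
\item[(ii)] $m=4^tm'$ for an integer $m'>2t(t+1)$.
\end{enumerate}
\end{theorem}

A threshold valid for all $m$, as in (i), has to depend on $q_0$. Indeed, if $q_0$ is even and $m$ is odd with $3\le m\le q_0/2$, then $\rho_1(\Cm)=2$ by \cite{XYan}, so $\rho_t(\Cm)\le2t$.

At the other end of the hierarchy, \cite[Theorem~1.2]{LLLS} gives $\rho_t(\Cm)=t$ from about $t=3m/2$ onwards. In between, the known bounds are far apart. At $t=m$, for example, they leave an interval of length about $m/2$. Our second result covers all orders. Put
\[\beta(m,t)=\max\left\{t,\ \frac{2mt}{m+t}\right\}.\]

\begin{theorem}\label{thm:all}
Let $q_0$ be a prime power and let $1\le t\le2m$.
\begin{enumerate}
\item[(i)] We have $\rho_t(\Cm)\le\max\{t,m\}+2\lceil\sqrt m\,\rceil+4$. If $t\ge m+2$, then
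\[\rho_t(\Cm)\le t+3+\left\lceil\frac{m}{t-m-1}\right\rceil.\]
\item[(ii)] If $t\le m$, then, with an absolute implied constant,
\[\rho_t(\Cm)\le m-(m-t)e^{-t/m}+O(m^{2/3}).\]
\item[(iii)] There is an absolute constant $m_0$ such that, whenever $m\ge m_0$,
\[\beta(m,t)\le\rho_t(\Cm)\le1.05\,\beta(m,t)+1.\]
\end{enumerate}
\end{theorem}

The lower bound in (iii) is the usual ball-covering count \cite{EFS}; the upper bounds are new. In particular, as $m\to\infty$, the ratio $\rho_t(\Cm)/t$ tends to one precisely when $t\ge(1-o(1))m$.

Finally, we remove the hypothesis from \eqref{eq:known-upper}. One exception is unavoidable, because $\rho_2(\mathcal B_3)=6$ by \cite[Theorem~1.3]{LLLS}.

\begin{theorem}\label{thm:binary}
Let $1\le t\le2m$ and $(m,t)\ne(3,2)$. Then $\rho_t(\mathcal B_m)\le2t+1$. Consequently, $\rho_t(\Cm)\le2t+1$ holds if and only if $(q_0,m,t)\ne(2,3,2)$.
\end{theorem}

None of the proofs uses a computer. Table~\ref{tab:results} compares the results with those of \cite{LLLS}.

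\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\caption{Earlier and new results on $\rho_t(\Cm)$}\label{tab:results}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{29mm}>{\raggedright\arraybackslash}p{46mm}>{\raggedright\arraybackslash}p{51mm}l@{}}
\toprule
Condition & From \cite{LLLS} & This paper & Ref.\\\midrule
$m\ge80q_0^{2t^2}$ & $2t$ or $2t+1$ & $2t+1$ & Thm.~\ref{thm:exact}(i)\\
$m=4^tm'$, $m'>2t(t+1)$ & $2t$ or $2t+1$ & $2t+1$ & Thm.~\ref{thm:exact}(ii)\\
$t\le m$ & $\le3m/2+O(1)$, and \eqref{eq:known-upper} & $\le m-(m-t)e^{-t/m}+O(m^{2/3})$ & Thm.~\ref{thm:all}(ii)\\
$m\le t\le3m/2$ & $\le3m/2+O(1)$ & $t+O(\sqrt m)$; $t+O(1/\varepsilon)$ if $t\ge(1+\varepsilon)m$ & Thm.~\ref{thm:all}(i)\\
$q_0=2$ & $\le2t+1$ if $m\ge2t+2$ & $\le2t+1$ if $(m,t)\ne(3,2)$ & Thm.~\ref{thm:binary}\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes notation and lists the standard results that we use. Theorems~\ref{thm:exact}, \ref{thm:all}, and~\ref{thm:binary} are proved in Sections~\ref{sec:exact}, \ref{sec:all}, and~\ref{sec:binary}, which are independent of one another. Section~\ref{sec:conclusion} describes what remains open.

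\section{Preliminaries}\label{sec:prelim}

We keep the notation $q=q_0^m$ and put
\[V=\F_{q^2},\qquad \N(x)=x^{q+1},\qquad U=\{u\in V:\N(u)=1\}.\]
Thus $|U|=q+1$, $-U=U$, and $u^q=u^{-1}$ for $u\in U$. Subspaces and spans are taken over $\F_{q_0}$. We write $\Bbbk$ for an algebraic closure of $\F_{q^2}$.

\subsection{Generalized Zetterberg codes and their covering radii}

The code $\Cm$ consists of the vectors $(c_u)_{u\in U}$ over $\F_{q_0}$ with $\sum_uc_uu=0$. Its syndrome space is the $2m$-dimensional space $V$, which is spanned by $U$. We call the elements of $U$ \emph{columns}. A set of columns \emph{covers} a subspace $W$ if its span contains $W$. As in \cite{LLLS}, let $\tau_U(W)$ be the least size of such a set. Then
\[\rho_t(\Cm)=\max\{\tau_U(W):W\le V,\ \dim W\le t\}\qquad(1\le t\le2m).\]
This quantity is nondecreasing in $t$ and lies between $t$ and $2m$. We use the bound
\begin{equation}\label{eq:rho1}
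 \rho_1(\Cm)\le3,
\end{equation}
valid for all $q_0$ and $m$ \cite{XYan}. Note also that $U\cap\F_q=\{\pm1\}\subseteq\F_{q_0}$.

If $u,v\in U$ and $u+v=b\ne0$, then $b^q=b/(uv)$, so $b$ determines both the sum and the product of $u$ and $v$. This gives the \emph{Sidon property}
\begin{equation}\label{eq:sidon}
 u+v=u'+v'\ne0\quad\Longrightarrow\quad\{u,v\}=\{u',v'\}\qquad(u,v,u',v'\in U).
\end{equation}
For even $q$, let $\tr$ be the trace from $\F_q$ to $\F_2$. The two-summand criterion of \cite{XYan}, also proved in \cite[Section~3.2]{LLLS}, states that for $b\ne0$,
\begin{equation}\label{eq:pair}
 b\in U+U\quad\Longleftrightarrow\quad\tr(\N(b)^{-1})=1.
\end{equation}

\subsection{Varieties and function fields}\label{subsec:ff}

The degree of a closed subset of $\Bbbk^n$ is the sum of the degrees of its irreducible components. We need three facts from \cite{Heintz}. The degree of an intersection is at most the product of the degrees (B\'ezout's inequality). Passing to the closure of the image under a linear map does not increase the degree. A proper closed subset of degree at most $D$ lies in the zero set of a nonzero polynomial of degree at most $D$.

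For function fields of one variable over a perfect field, we refer to \cite{Sti}. A nonzero function has as many zeros as poles, counted with degree and multiplicity. For nonconstant $z$ in a function field $\cF/\Bbbk$, this number is $[\cF:\Bbbk(z)]$, and $\cF/\Bbbk(z)$ is separable unless $z$ is a $p^{\rm th}$ power, where $p$ is the characteristic. If $\cF=\Bbbk(y,z)$ with $y,z$ nonconstant, then Riemann's inequality bounds the genus by
\begin{equation}\label{eq:riemann}
 g\le\bigl([\cF:\Bbbk(y)]-1\bigr)\bigl([\cF:\Bbbk(z)]-1\bigr).
\end{equation}
The automorphism group of a finite normal extension is transitive on the places above a given place. Separability is not required, since places extend uniquely in purely inseparable extensions.

Let $\cK$ have full constant field $\F_q$ and genus $g$. Then $\cK\Bbbk$ also has genus $g$, and each rational place of $\cK$ has exactly one extension to $\cK\Bbbk$. By the Hasse--Weil bound, the number of rational places of $\cK$ differs from $q+1$ by at most $2g\sqrt q$. Lastly, suppose that $q$ is even and that $f\in\F_q(T)$ has exactly $\ell\ge1$ poles over $\Bbbk$, all simple. Then the curve $Y^2+Y=f(T)$ is geometrically irreducible of genus $\ell-1$.

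\section{The exact value $\rho_t(\Cm)=2t+1$}\label{sec:exact}

In both cases of Theorem~\ref{thm:exact} we have $m\ge2t+2$. By \eqref{eq:known-upper}, it therefore suffices to find $t$ syndromes that no $2t$ columns span. We take them in $\F_q$. Elimination shows that every column in a cover of size $2t$ is a root of one polynomial, whose degree does not depend on $m$. We then choose the syndromes so that this polynomial has no suitable roots in $U$.

\subsection{Polynomial elimination}

Put $D=4^t$. For a vector $x$ with nonzero entries, $x^{-1}$ denotes the vector of their inverses.

\begin{lemma}\label{lem:elim}
For every $G\in\F_{q_0}^{t\times2t}$ there is a nonzero polynomial $F_G\in\F_{q_0}[Y_1,\ldots,Y_t,X]$ of total degree at most $D$ such that $F_G(Gx,x_1)=0$ for all $x\in(\Bbbk^*)^{2t}$ with $Gx=Gx^{-1}$.
\end{lemma}

\begin{proof}
If $\rank G<t$, choose a nonzero row vector $c$ over $\F_{q_0}$ with $cG=0$ and take $F_G=\sum_ic_iY_i$. Suppose that $\rank G=t$, and consider
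\[Z=\{(x,y)\in\Bbbk^{2t}\times\Bbbk^{2t}:\ x_iy_i=1\text{ for all }i,\ \ G(x-y)=0\}.\]
This set is cut out by $2t$ quadrics and some hyperplanes, so $\deg Z\le D$. The map $(x,y)\mapsto x-y$ sends $Z$ into the $t$-dimensional kernel of $G$. Its fibres are finite, because $x_i-x_i^{-1}$ takes each value at most twice. Hence $\dim Z\le t$.

The closure of the image of $Z$ under $(x,y)\mapsto(Gx,x_1)$ is therefore a proper closed subset of $\Bbbk^{t+1}$ of degree at most $D$. Some nonzero polynomial of degree at most $D$ vanishes on it, and the coefficients of this polynomial lie in a finite extension of $\F_{q_0}$. Scale it so that one coefficient has nonzero trace to $\F_{q_0}$. The image of $Z$ is stable under the $q_0$-Frobenius, so all conjugates of the polynomial vanish on it. Their sum is the required $F_G$.
\end{proof}

Let $\mathcal G$ be a set of representatives for $\F_{q_0}^{t\times2t}$ under permutations of the last $2t-1$ columns. For the rest of this section, put
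\[M=|\mathcal G|=q_0^t\binom{q_0^t+2t-2}{2t-1}\le q_0^{2t^2},\qquad n=MD,\qquad F=\prod_{G\in\mathcal G}F_G.\]
The polynomial $F$ is nonzero and has degree at most $n$. For $w\in\F_q^t$ and $u_1,\ldots,u_{2t}\in U$, not necessarily distinct, we have
\begin{equation}\label{eq:roots}
 w_1,\ldots,w_t\in\langle u_1,\ldots,u_{2t}\rangle
 \quad\Longrightarrow\quad F(w,u_j)=0\ \text{ for every }j.
\end{equation}
To see this, write $w=Gu$. After reordering the $u_i$, we may assume that $j=1$ and $G\in\mathcal G$. Raising to the $q^{\rm th}$ power gives $w=Gu^{-1}$, so Lemma~\ref{lem:elim} applies.

This already proves the second case of Theorem~\ref{thm:exact}. The argument extends the subfield obstruction of \cite[Section~3.1]{LLLS} from two columns to $2t$ columns.

\begin{proof}[Proof of Theorem~\ref{thm:exact}\textup{(ii)}]
Let $q'=q_0^{m'}$, so that $[\F_q:\F_{q'}]=D$. Since $n\le q_0^{2t(t+1)}$ and $m'>2t(t+1)$, we have $n+q_0<q'$. Regard $F$ as a polynomial in $X$, and multiply one of its nonzero coefficients by $Y_1^{q_0}-Y_1$. The product has degree less than $q'$, so it does not vanish on all of $\F_{q'}^t$. Thus there is $w\in\F_{q'}^t$ with $w_1\notin\F_{q_0}$ and $F(w,X)\ne0$.

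Suppose that $u_1,\ldots,u_{2t}\in U$ span a space containing $w_1,\ldots,w_t$. By \eqref{eq:roots}, each $u_j$ is a root of one of the nonzero polynomials $F_G(w,X)\in\F_{q'}[X]$. Its degree over $\F_{q'}$ is therefore at most $D$. This degree also divides $[\F_{q^2}:\F_{q'}]=2D$, which is a power of two, and so it divides $D$. Hence $u_j\in U\cap\F_q\subseteq\F_{q_0}$ for every $j$. This contradicts $w_1\notin\F_{q_0}$.
\end{proof}

\subsection{Norm-one roots and a place at infinity}

When $m$ is prime, there are no intermediate subfields to use. The idea that replaces them is easiest to see over the real numbers: the unit circle is bounded, so combinations of a fixed number of its points, with coefficients from a finite set, miss every large number. We imitate this by letting one syndrome be a variable $T$. At a pole of $T$, functions of norm one are regular, and so they cannot span $T$.

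We transfer this obstruction to a value $T=\lambda\in\F_q$ by counting rational places on a twisted curve. The twisting is the standard device behind the Chebotarev density theorem for function fields; see \cite[Chapter~6]{FJ} and \cite{GTZ}. A point at infinity is used for the opposite purpose in \cite{XYZ}, where it yields upper bounds for BCH codes.

\begin{proposition}\label{prop:special}
Suppose that $q\ge D^{4n}$. Let $P\in\F_q[T,X]$ be a product of $M$ nonzero polynomials, each of total degree at most $D$. Then some $\lambda\in\F_q$ is not an $\F_{q_0}$-linear combination of at most $2t$ elements of $\{u\in U:P(\lambda,u)=0\}$.
\end{proposition}

\begin{proof}
Over an algebraic closure of $\Bbbk(T)$, write
\[P=\sum_{j=0}^{s}a_j(T)X^j=a_s(T)\prod_{i=1}^{s}(X-\xi_i),\qquad a_s\ne0,\quad s\le n.\]
Put $\cF_0=\F_q(T,\xi_1,\ldots,\xi_s)$ and $\cF=\cF_0\Bbbk$. Both fields are normal over $\F_q(T)$, and $d:=[\cF:\Bbbk(T)]\le(D!)^M$. Let $H=(n+1)d$.

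\begin{claim}\label{claim:genus}
The sum $\mathcal D$ of the pole divisors of $T,\xi_1,\ldots,\xi_s$ in $\cF$ has degree at most $H$, and the genus $g$ of $\cF$ is at most $H^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:genus}]
Let $v_\pp$ be the valuation at a place $\pp$ of $\cF$. By Gauss's lemma and the bound $\deg a_j\le n$,
\[v_\pp(a_s)+\sum_{i=1}^s\min\{0,v_\pp(\xi_i)\}=\min_jv_\pp(a_j)\ge n\min\{0,v_\pp(T)\}.\]
Sum over $\pp$. Since $\sum_\pp v_\pp(a_s)=0$ and $T$ has $d$ poles, the $\xi_i$ have at most $nd$ poles in total. Thus $\deg\mathcal D\le H$.

The field $\cF$ is not perfect, so one of its generators $T,\xi_1,\ldots,\xi_s$, say $z$, is not a $p^{\rm th}$ power. Then $\cF/\Bbbk(z)$ is separable. As $\Bbbk$ is infinite, some $\Bbbk$-linear combination $y$ of the generators is a primitive element. The pole divisors of $y$ and $z$ are bounded by $\mathcal D$. If $y$ is constant, then $g=0$. Otherwise \eqref{eq:riemann} gives $g\le H^2$.
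\end{proof}

Fix a pole of $T$ in $\cF$, and let $v$ be its valuation.

\begin{claim}\label{claim:twist}
There is an automorphism $\sigma$ of $\cF$ over $\F_q(T)$ with $v\circ\sigma=v$ such that at least $q+1-2g\sqrt q$ places $\pp$ of $\cF$ satisfy
\begin{equation}\label{eq:frob}
 (\sigma f)(\pp)=f(\pp)^q\qquad\text{for every }f\in\cF\text{ regular at }\pp.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:twist}]
Consider the automorphism of $\Bbbk(T)$ that fixes $T$ and raises constants to the $q^{\rm th}$ power. By normality, it extends to an automorphism $\sigma$ of $\cF$. The valuation $v\circ\sigma$ also belongs to a pole of $T$, and $\Aut(\cF/\Bbbk(T))$ is transitive on these poles. After composing $\sigma$ with an element of this group, we may assume that $v\circ\sigma=v$.

Let $h$ be the order of $\sigma$ on $\cF_0$, and put $\cF_1=\cF_0\F_{q^h}$. Then $\sigma$ has order $h$ on $\cF_1$, so its fixed field $\cK\subseteq\cF_1$ satisfies $[\cF_1:\cK]=h$. The constants fixed by $\sigma$ form $\F_q$, which is therefore the full constant field of $\cK$. It follows that $[\cK\F_{q^h}:\cK]=h$, so $\cK\F_{q^h}=\cF_1$ and $\cK\Bbbk=\cF$.

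Thus $\cK$ has genus $g$ and at least $q+1-2g\sqrt q$ rational places. Each has a unique extension $\pp$ to $\cF$, and this extension must be fixed by $\sigma$. If $f$ is regular at $\pp$, then $f-f(\pp)$ vanishes at $\pp$, and hence so does its image $\sigma f-f(\pp)^q$.
\end{proof}

The automorphism $\sigma$ permutes the roots $\xi_i$, preserving multiplicities. Let
\[I=\{i:\xi_i\,\sigma(\xi_i)=1\}.\]
For $i\in I$ we have $2v(\xi_i)=v(\xi_i)+v(\sigma\xi_i)=0$. Since $v(T)<0$, it follows that
\begin{equation}\label{eq:nonzero}
 T-\sum_{i\in I}c_i\xi_i\ne0\qquad\text{for all }c_i\in\F_{q_0}.
\end{equation}
Call a place of $\cF$ \emph{exceptional} if it is of one of the following types.
\begin{enumerate}
\item[(a)] It lies in the support of $\mathcal D$ or is a zero of $a_s(T)$. There are at most $2H$ such places.
\item[(b)] It is a zero of $\xi_i\sigma(\xi_i)-1$ for some $i\notin I$. These nonzero functions have at most $2H$ poles in total, and hence at most $2H$ zeros.
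\item[(c)] It is a zero of a function in \eqref{eq:nonzero} with at most $2t$ nonzero coefficients $c_i$. There are at most $(q_0n)^{2t}$ such functions, each with at most $H$ zeros.
\end{enumerate}

Put $B=D^n=2^{2tn}$, so that $q\ge B^4$. For $D\ge4$ we have $D^D/D!\ge2(D+1)$. Hence $B/(D!)^M\ge2(MD+1)$, which gives $H\le B/2$. Also $q_0n\le n^2\le2^n$, so $(q_0n)^{2t}\le B$. The number of exceptional places is therefore at most $H(B+4)\le B^2$. On the other hand,
\[q+1-2g\sqrt q>q-\tfrac12B^2\sqrt q\ge\tfrac12q>B^2.\]
So some place $\pp$ satisfies \eqref{eq:frob} and is not exceptional.

Let $\lambda=T(\pp)$. Since $\sigma T=T$, equation \eqref{eq:frob} shows that $\lambda\in\F_q$. As $\pp$ is not of type (a), the polynomial $P(\lambda,X)$ is nonzero and its roots are the values $\xi_i(\pp)$. If $\xi_i(\pp)\in U$, then \eqref{eq:frob} gives $(\xi_i\sigma(\xi_i))(\pp)=\xi_i(\pp)^{q+1}=1$. As $\pp$ is not of type (b), this forces $i\in I$. Finally, $\pp$ is not of type (c), so $\lambda$ is not a combination of at most $2t$ of these values.
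\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\textup{(i)}]
We first check the hypothesis of Proposition~\ref{prop:special}. From the formula for $M$,
\[\frac{8tn}{q_0^{2t^2}}\le\frac{8t\,4^t}{(2t-1)!}\prod_{i=0}^{2t-2}\left(1+\frac{i}{2^t}\right).\]
The right-hand side is $32$ for $t=1$ and $80$ for $t=2$. For $t\ge3$, the product is at most $\exp\bigl((t-1)(2t-1)/2^t\bigr)\le e^{21/16}<4$, and the factor in front is at most $64/5$. Hence $8tn\le80q_0^{2t^2}\le m$, and $q\ge2^{8tn}=D^{4n}$.

Since $q>n\ge\deg F$, we can choose $w_2,\ldots,w_t\in\F_q$ such that
\[P(T,X)=F(T,w_2,\ldots,w_t,X)\]
is nonzero. Let $w_1=\lambda$ be given by Proposition~\ref{prop:special}. If $w_1,\ldots,w_t$ lay in the span of $2t$ columns, then by \eqref{eq:roots} all these columns would be roots of $P(\lambda,X)$. This contradicts the choice of $\lambda$. Therefore $\rho_t(\Cm)\ge2t+1$.
\end{proof}

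\section{Upper and lower bounds for all orders}\label{sec:all}

In this section, we prove Theorem~\ref{thm:all}. The common-summand method of \cite{XYip,LLLS} shares one column and spends two more on each syndrome. We share a whole tuple of columns, and we enlarge the target subspace as columns are chosen, which makes later syndromes cheaper. The tuples are found by a pigeonhole argument in the spirit of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}; see \cite{BS} for a related use with subspaces.

\subsection{Tuples of columns that agree modulo a subspace}

We need matrices whose rank is spread evenly over their columns. They play the role that balanced rooted trees play in the work of Bukh and Conlon \cite{BC}. For a matrix $A$, let $A_J$ be the submatrix formed by the columns indexed by $J$.

\begin{lemma}\label{lem:balanced}
For $1\le j\le k$, there is $A\in\F_{q_0}^{j\times k}$ such that $\rank A_J\ge|J|j/k$ for every $J\subseteq\{1,\ldots,k\}$.
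\end{lemma}

\begin{proof}
Partition $(0,1]$ into $j$ equal intervals, which index the rows, and into $k$ equal intervals, which index the columns. All intervals are open on the left and closed on the right. Let an entry of $A$ be $1$ if the two intervals meet and $0$ otherwise.

The associated bipartite graph is a forest. Indeed, in a cycle, take an interval with the smallest right endpoint. Its two neighbours would both contain that endpoint, although they are disjoint. A matching in a forest is the only perfect matching on its vertices, so it gives a minor equal to $\pm1$. By K\"onig's theorem, $\rank A_J$ is thus at least the minimum number of rows and columns that contain all nonzero entries of $A_J$. Suppose that $a$ rows and $b$ columns do so. Then the intervals of the other $|J|-b$ columns lie in the union of $a$ row intervals. Hence $a/j\ge(|J|-b)/k$, and so $a+b\ge|J|j/k$.
\end{proof}

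We let such a matrix act from $V^k$ to $V^j$ in the usual way.

\begin{lemma}\label{lem:fibre}
Let $A$ be as in Lemma~\ref{lem:balanced}. Let $S\le E\le V$ with $\dim E=d$ and $\dim E/S=\Delta$, and suppose that
\[0\le g\le\min\{\Delta,\ m-(2m-d)j/k\}.\]
Then there is a nonempty set $\Phi\subseteq U^k$ such that $A(x-x')\in E^j$ for all $x,x'\in\Phi$ and, for every nonzero row vector $c\in\F_{q_0}^j$,
\begin{equation}\label{eq:collision}
 \Pr_{x,x'\in\Phi}\bigl[cA(x-x')\in S\bigr]\le\frac{q_0^j-1}{q_0-1}\,3^kq_0^{-g}.
\end{equation}
Here $x$ and $x'$ are chosen independently and uniformly.
\end{lemma}

\begin{proof}
First let $x,x'$ be independent and uniform in $U^k$. Let $\mathcal E$ be the event $A(x-x')\in E^j$, and let $\mathcal E_c$ be the event that, in addition, $cA(x-x')\in S$. Put $\pi=q_0^{-j(2m-d)}$. The map $x\mapsto Ax+E^j$ takes at most $1/\pi$ values, so $\Pr[\mathcal E]\ge\pi$ by the Cauchy--Schwarz inequality.

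A coordinate of $x-x'$ is zero with probability less than $1/q$. By \eqref{eq:sidon}, it takes any given nonzero value with probability less than $2/q^2$. Its distribution is therefore bounded pointwise by $1/q$ times the point mass at zero plus twice the uniform distribution on $V$. Expanding the product over the $k$ coordinates gives
\[\Pr[\mathcal E_c]\le\sum_{J\subseteq\{1,\ldots,k\}}2^{|J|}q^{-(k-|J|)}\Pr_{y\in V^J}\bigl[A_Jy\in E^j,\ cA_Jy\in S\bigr].\]
If $|J|=k$, then $A_Jy$ is uniform in $V^j$, and the summand equals $2^k\pi q_0^{-\Delta}$. If $|J|=k-i$ with $i\ge1$, then the summand is at most
\[2^{|J|}q_0^{-mi-(2m-d)\rank A_J}\le2^{|J|}\pi\,q_0^{-i(m-(2m-d)j/k)}.\]
In both cases it is at most $2^{|J|}\pi q_0^{-g}$. Hence $\Pr[\mathcal E_c\mid\mathcal E]\le3^kq_0^{-g}$.

Sum this inequality over one nonzero $c$ from each line of $\F_{q_0}^j$. Conditioning on $\mathcal E$ amounts to choosing a fibre $\Phi$ of $x\mapsto Ax+E^j$ with probability proportional to $|\Phi|^2$, and then choosing $x,x'$ independently in $\Phi$. A fibre for which the sum does not exceed its average satisfies \eqref{eq:collision}.
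\end{proof}

\subsection{Enlarging the target subspace}

For integers $0\le\Delta\le d$, let $R(d,\Delta)$ be the maximum of $\tau_U(E)$ over all pairs $S\le E\le V$ such that $S$ is spanned by columns, $\dim E\le d$, and $\dim E/S\le\Delta$. Taking $S=0$ for the first inequality, and applying \eqref{eq:rho1} to a basis of a complement of $S$ for the second, we get
\begin{equation}\label{eq:R}
 \rho_t(\Cm)\le R(t,t),\qquad R(d,\Delta)\le d+2\Delta.
\end{equation}

\begin{proposition}\label{prop:step}
Let $0\le\Delta\le d$.
\begin{enumerate}
\item[(i)] If $g$ is an integer with $1\le g\le\min\{\Delta,d-m\}$, then $R(d,\Delta)\le R(d+1,\Delta-g+1)$.
\item[(ii)] If $j,k$ are integers with $1\le j\le k$ and $2j^2+j+2k\le\min\{\Delta,\ m-(2m-d)j/k\}$, then
\[R(d,\Delta)\le R\bigl(d+k(j+1)-j^2,\ \Delta-j^2\bigr).\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $d\ge2m$, all these values of $R$ equal $2m$. So let $d<2m$, and let $S\le E$ attain $R(d,\Delta)$. We may assume that $\dim E=d$ and $\dim E/S=\Delta$: first adjoin columns outside $E$ to both spaces, and then discard columns from a column basis of $S$.

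Suppose that $r$ columns span a space $Y$ such that $Y\cap E$ contains $\ell$ vectors that are independent modulo $S$. Then $\dim(E+Y)\le d+r-\ell$ and $\dim(E+Y)/(S+Y)\le\Delta-\ell$. Since $S+Y$ is spanned by columns,
\begin{equation}\label{eq:enlarge}
 R(d,\Delta)=\tau_U(E)\le\tau_U(E+Y)\le R(d+r-\ell,\Delta-\ell).
\end{equation}

For (i), apply Lemma~\ref{lem:fibre} with $j=k=1$ and $A=(1)$. By \eqref{eq:collision}, the set $\Phi$ meets at least $q_0^g/3>q_0^{g-2}$ cosets of $S$. For fixed $x_0\in\Phi$, some $g-1$ of the differences $x-x_0\in E$, with $x\in\Phi$, are therefore independent modulo $S$. Now use \eqref{eq:enlarge} with $r=g$ and $\ell=g-1$.

For (ii), apply Lemma~\ref{lem:fibre} with $g=2j^2+j+2k$. The right-hand side of \eqref{eq:collision} is less than $q_0^{-2j^2}$. Hence, for $c\ne0$ and uniform $x\in\Phi$, the element $cAx$ lies in any given coset of $S$ with probability less than $q_0^{-j^2}$. Fix $x^{(0)}\in\Phi$, and choose $x^{(1)},\ldots,x^{(j)}\in\Phi$ independently and uniformly. For row vectors $c_1,\ldots,c_j\in\F_{q_0}^j$, not all zero, conditioning on all but one of the tuples shows that
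\[\Pr\left[\sum_{i=1}^jc_iA\bigl(x^{(i)}-x^{(0)}\bigr)\in S\right]<q_0^{-j^2}.\]
There are fewer than $q_0^{j^2}$ such events, so some choice avoids them all. For this choice, the $j^2$ coordinates of the vectors $A(x^{(i)}-x^{(0)})$ lie in $E$ and are independent modulo $S$. Now use \eqref{eq:enlarge} with $r=k(j+1)$ and $\ell=j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(i)}]
Let $t\ge m+2$ and put $h=t-m-1$. For $d\ge t$ and $1\le\Delta\le d$, Proposition~\ref{prop:step}(i) with $g=\min\{\Delta,h+1\}$ gives
\[R(d,\Delta)\le R\bigl(d+1,\max\{1,\Delta-h\}\bigr).\]
Starting from $(t,t)$, we reach $\Delta=1$ after $\lceil(t-1)/h\rceil=1+\lceil m/h\rceil$ steps. By \eqref{eq:R}, $\rho_t(\Cm)\le t+3+\lceil m/h\rceil$.

For the first assertion, put $t_0=m+1+\lceil\sqrt m\,\rceil$. If $t_0>2m$, it follows from $\rho_t(\Cm)\le2m$. Otherwise, the bound just proved gives $\rho_t(\Cm)\le t+3+\lceil\sqrt m\,\rceil$ for $t\ge t_0$, and monotonicity handles $t<t_0$.
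\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(ii)}]
All implied constants below are absolute, and we may assume that $m$ is large. Put $j=\lceil m^{1/3}\rceil$. Given a pair $(d,\Delta)$ with $3j^2\le\Delta\le d\le m$, let
\[k=\left\lceil\frac{j(2m-d)}{m-3j^2}\right\rceil=j\left(2-\frac dm\right)+O(1).\]
Then $j\le k\le3j$ and $2j^2+j+2k\le3j^2\le m-(2m-d)j/k$. Proposition~\ref{prop:step}(ii) replaces $(d,\Delta)$ by $(d',\Delta-j^2)$, where $d'=d+k(j+1)-j^2\ge d$ satisfies
\begin{equation}\label{eq:recursion}
 m-d'=(m-d)\left(1-\frac{j^2}{m}\right)+O(j).
\end{equation}
Start from $(t,t)$ and repeat this step until $\Delta<3j^2$ or $d>m$. The number $n$ of steps is at most $t/j^2\le m^{1/3}$. Since $0\le e^{-x}-(1-x)\le x^2$ for $0\le x\le1$,
\[\left(1-\frac{j^2}{m}\right)^n\ge e^{-nj^2/m}-\frac{nj^4}{m^2}\ge e^{-t/m}-\frac{j^2}{m}.\]
By \eqref{eq:recursion}, the final value of $d$ is therefore
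\[d=m-(m-t)\left(1-\frac{j^2}{m}\right)^n+O(nj)\le m-(m-t)e^{-t/m}+O(m^{2/3}).\]
If the process stops with $\Delta<3j^2$, then \eqref{eq:R} gives $\rho_t(\Cm)\le d+6j^2$. If it stops with $d>m$, then part (i) gives $\rho_t(\Cm)\le d+O(\sqrt m)$. The result follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\textup{(iii)}]
Let $m\ge2$ and $r=\rho_t(\Cm)$. At most $(q+1)(q_0-1)<q^2-1$ nonzero syndromes are multiples of a column, so $r\ge2$. Counting $t$-tuples of syndromes as in \cite{EFS,XYip,LLLS}, we obtain
\[q^{2t}\le\binom{q+1}{r}q_0^{rt}\le q_0^{r(m+t)}.\]
Together with $r\ge t$, this proves the lower bound.

If $t\le m/20$, then $2t=(1+t/m)\beta(m,t)\le1.05\,\beta(m,t)$, and the upper bound follows from \eqref{eq:known-upper}. If $t\ge m$, it follows from part (i) for large $m$. For the remaining orders, put $x=t/m$ and $\varphi(x)=1-(1-x)e^{-x}$. Using $e^{-x}\ge1-x+x^2/2-x^3/6$, we find that
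\[\frac{21}{10}x-(1+x)\varphi(x)\ge\frac x6\left[\left(x^2-\frac32x+\frac12\right)^2+\frac74x^2-\frac32x+\frac7{20}\right]>0\]
for $0<x\le1$, because the last quadratic has negative discriminant. Thus $1.05\cdot2x/(1+x)-\varphi(x)$ has a positive minimum on $[1/20,1]$. For large $m$, this margin absorbs the error term in part (ii).
\end{proof}

\begin{remark}
An additive term in Theorem~\ref{thm:all}(i) is necessary up to $t=3m/2$. Let $m=2s$ and $W_0=\{z\in V:z+z^q\in\F_{q_0^s}\}$, a subspace of dimension $3s$. A column in $W_0$ is a root of $X^2-aX+1$ for some $a\in\F_{q_0^s}$, so it lies in $U\cap\F_q\subseteq\F_{q_0}$. No nonzero subspace of $W_0$ other than $\F_{q_0}$ is therefore spanned by columns. Hence $\rho_t(\mathcal C_{2s}(q_0))\ge t+1$ for all $t\le3s$.
\end{remark}

\section{Binary Zetterberg codes}\label{sec:binary}

Throughout this section, $q_0=2$. The incidence argument of \cite[Proposition~3.4]{LLLS} finds a column that is a common summand for about half of the elements of the target subspace. Over $\F_2$, these elements could all lie in a hyperplane, and this is the reason for the hypothesis $m\ge2t+2$. We show that this cannot happen for every column in a minimal counterexample. For $m\ge8$ we use a third moment, and for smaller $m$ a direct count.

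\subsection{A character sum}

For $a\in V\setminus(U\cup\{0\})$ and $x\in U$, put
\[\varepsilon_x(a)=(-1)^{\tr(1/\N(a+x))}.\]
By \eqref{eq:pair}, $\varepsilon_x(a)=-1$ exactly when $a+x\in U+U$. The case $k=1$ of the next lemma appears in the proof of \cite[Proposition~3.5]{LLLS}, and we follow the same method.

\begin{lemma}\label{lem:weil}
Let $k$ be odd, and let $a_1,\ldots,a_k\in V\setminus(U\cup\{0\})$ be distinct. Then
\[\left|\sum_{x\in U}\varepsilon_x(a_1)\cdots\varepsilon_x(a_k)\right|\le(4k-2)\sqrt q.\]
\end{lemma}

\begin{proof}
The summand is $(-1)^{\tr f(x)}$, where
\[f(X)=\sum_{i=1}^k\frac1{(a_i+X)(a_i^q+X^{-1})}=\sum_{i=1}^k\frac{X}{(X+a_i)(a_i^qX+1)}.\]
The $i^{\rm th}$ term has simple poles at the distinct points $a_i,a_i^{-q}\notin U$ and no other poles. These two points form an orbit of the involution $a\mapsto a^{-q}$. Since $k$ is odd, some orbit contains exactly one of the $a_i$, and the poles in that orbit do not cancel. Hence $f$ has between $2$ and $2k$ poles, all simple.

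Choose $\eta\in V\setminus\F_q$. The M\"obius transformation $X(T)=(T+\eta)/(T+\eta^q)$ maps $\mathbb P^1(\F_q)$ bijectively onto $U$. Raising coefficients to the $q^{\rm th}$ power inverts $X(T)$ and exchanges $a_i$ with $a_i^q$, so $f(X(T))\in\F_q(T)$. The curve $Y^2+Y=f(X(T))$ is geometrically irreducible of genus at most $2k-1$. As $f(X(T))$ has no pole in $\mathbb P^1(\F_q)$, the curve has $q+1+\sum_{x\in U}(-1)^{\tr f(x)}$ rational places. The Hasse--Weil bound completes the proof.
\end{proof}

\subsection{The upper bound in every extension degree}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
For $m\le3$, the bound follows from \eqref{eq:rho1} and $\rho_t(\mathcal B_m)\le2m$. Let $m\ge4$. The case $t=1$ is \eqref{eq:rho1}, and $\rho_2(\mathcal B_m)=5$ by \cite[Theorem~1.3(i)]{LLLS}. Suppose that the bound fails. Choose the least such $t\ge3$ and a $t$-dimensional subspace $W$ with $\tau_U(W)\ge2t+2$, and write $W^*=W\setminus\{0\}$.

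Every hyperplane $L$ of $W$ satisfies $\tau_U(L)\le2t-1$ by minimality, and $\tau_U(W)\le\tau_U(L)+3$ by \eqref{eq:rho1}. Hence
\begin{equation}\label{eq:hyper}
 \tau_U(L)=2t-1.
\end{equation}
No element of $W^*$ is a sum of at most two columns, since adding them to a cover of a complementary hyperplane would give $\tau_U(W)\le2t+1$.

Call a three-element subset of $U$ a \emph{block} if its sum lies in $W^*$, and call this sum its \emph{colour}. Two distinct blocks share at most one column, for otherwise the sum of their colours would be an element of $W^*$ in $U+U$. By \eqref{eq:sidon}, distinct blocks of the same colour are disjoint. For $x\in U$, let $B_x$ be the set of colours of the blocks through $x$, and let $d_x=|B_x|$, which is also the number of these blocks. For $a\in W^*$, we have $a\in B_x$ if and only if $\varepsilon_x(a)=-1$. By disjointness and Lemma~\ref{lem:weil}, the number $n_a$ of columns $x$ with $a\in B_x$ satisfies
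\begin{equation}\label{eq:na}
 3\mid n_a,\qquad n_a\ge\frac{q+1-2\sqrt q}{2},
\end{equation}
as in \cite[Lemma~5.1]{LLLS}. No $B_x$ spans $W$, because $t$ blocks through $x$ involve only $2t+1$ columns. For each $x$, fix a hyperplane $L_x$ of $W$ containing $B_x$.

\medskip\noindent
{\bf Case 1: $m\ge8$, or $(m,t)=(7,3)$.}
Let $e_x=2^{t-1}-1-d_x$ be the number of nonzero elements of $L_x\setminus B_x$. Since $\sum_xd_x=\sum_an_a$, inequality \eqref{eq:na} gives
\begin{equation}\label{eq:defect}
 \sum_{x\in U}e_x\le(2^t-1)\sqrt q-\frac{q+1}{2}.
\end{equation}
Choose a two-dimensional subspace $\{0,a,b,a+b\}$ of $W$ uniformly at random. An odd number of $a,b,a+b$ lie in $L_x$. Thus $\varepsilon_x(a)\varepsilon_x(b)\varepsilon_x(a+b)=-1$ unless one of them lies in $L_x\setminus B_x$, and this has probability at most $3e_x/(2^t-1)$. Summing the expectations over $x$ and using Lemma~\ref{lem:weil} with $k=3$, we obtain
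\[-10\sqrt q\le-(q+1)+\frac{6}{2^t-1}\sum_{x\in U}e_x.\]
With \eqref{eq:defect}, this becomes
\[(q+1)\left(1+\frac{3}{2^t-1}\right)\le16\sqrt q.\]
This is false for $q\ge256$. It is also false for $q=128$ and $t=3$, since $1290/7>184>16\sqrt{128}$.

\medskip\noindent
{\bf Case 2: $4\le m\le7$ and $(m,t)\ne(7,3)$.}
By \eqref{eq:na}, every $n_a$ is at least the number $\mu$ in the following table.
\[\begin{array}{c|cccc}
m&4&5&6&7\\\hline
\mu&6&12&27&54\\
q+1-2\mu&5&9&11&21
\end{array}\]
In each case $3\mu>q+1$. The average of $d_x+d_y+d_z$ over all blocks $\{x,y,z\}$ is
\[\frac{3\sum_xd_x^2}{\sum_xd_x}\ge\frac{3\sum_xd_x}{q+1}\ge\frac{3\mu(2^t-1)}{q+1}>2^t-1.\]
Choose a block $\Gamma=\{x_1,x_2,x_3\}$ with $d_{x_1}+d_{x_2}+d_{x_3}\ge2^t$, labelled so that $d_{x_1}$ is the largest term. Then $d_{x_1}>2^{t-2}$, so $B_{x_1}$ spans $L:=L_{x_1}$. Let $\cN$ be the union of all blocks that meet $\Gamma$. We bound $|\cN|$ from both sides.

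\begin{claim}\label{claim:upper}
We have $B_v\subseteq L$ for every $v\in\cN$, and $|\cN|\le q+1-2\mu$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:upper}]
Suppose that a set $J$ of columns contains $x_1$ and covers a $j$-dimensional subspace of $L$. Adding $t-1-j$ suitable blocks through $x_1$ extends $J$ to a cover of $L$ with at most $|J|+2(t-1-j)$ columns. By \eqref{eq:hyper},
\begin{equation}\label{eq:J}
 |J|\ge2j+1.
\end{equation}
If equality holds, then $B_v\subseteq L$ for every $v\in J$. Otherwise, one further block through $v$ would complete a cover of $W$ by $2t+1$ columns.

Taking $J=\Gamma$ and $j=1$ shows that every block meeting $\Gamma$ has its colour in $L$. The union of $\Gamma$ with any other such block has five columns and covers a two-dimensional subspace of $L$. This proves the first assertion. For $v\notin\cN$, we have $|B_v\setminus L|\le|L_v\setminus L|\le2^{t-2}$. Therefore
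\[2^{t-1}\mu\le\sum_{a\in W\setminus L}n_a=\sum_{v\in U}|B_v\setminus L|\le(q+1-|\cN|)\,2^{t-2},\]
which is the second assertion.
\end{proof}

Let $\cN_i$ be the set of columns outside $\Gamma$ that lie in a block through $x_i$. Then $|\cN_i|=2(d_{x_i}-1)$. Put $\kappa=0$ if $m$ is even, $\kappa=1$ if $m$ is odd and $t=3$, and $\kappa=2$ otherwise.

\begin{claim}\label{claim:overlap}
For $i\ne j$, we have $|\cN_i\cap\cN_j|\le\kappa$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:overlap}]
Write $\Gamma=\{x_i,x_j,x_k\}$. A column $v\in\cN_i\cap\cN_j$ lies in blocks $\{x_i,v,y\}$ and $\{x_j,v,z\}$. Together with $\Gamma$, they form three distinct, pairwise intersecting blocks on at most six columns. Their colours are distinct nonzero elements of $L$, and by \eqref{eq:J} they are dependent. So they sum to zero, which means that
\[y+z=x_k.\]
By \eqref{eq:pair}, this requires $\tr(1)=1$, so $m$ is odd. By \eqref{eq:sidon}, the pair $\{y,z\}$ does not depend on $v$. Moreover, $y$ determines $v$, since only one block contains both $x_i$ and $y$. Hence there are at most two columns $v$.

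Suppose that $t=3$ and that there is a second one, $v'$. Then $\Gamma$, $\{x_i,v,y\}$, and $\{x_i,v',z\}$ are three distinct blocks through $x_i$. Their colours are the three nonzero elements of $L$, whose sum is zero. Using $y+z=x_k$, we get $x_i+x_j=v+v'$, contrary to \eqref{eq:sidon}.
\end{proof}

By inclusion--exclusion,
\[|\cN|\ge3+\sum_{i=1}^32(d_{x_i}-1)-3\kappa\ge2^{t+1}-3-3\kappa.\]
This is at least $23$ if $t\ge4$. If $t=3$, it equals $13$ for $m\in\{4,6\}$ and $10$ for $m=5$. In every case it exceeds $q+1-2\mu$, contradicting Claim~\ref{claim:upper}.

This proves the binary bound. The last assertion of the theorem follows from it, together with \eqref{eq:known-upper} and $\rho_2(\mathcal B_3)=6$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, for every field and every fixed order $t$, the generalized covering radius of $\Cm$ is eventually $2t+1$. The obstruction to covers of size $2t$ is that functions of norm one stay regular at a place fixed by Frobenius. We have also shown that $2t+1$ is an upper bound for all parameters but one triple, and that for large $m$ the whole hierarchy lies within five percent, plus one, of $\beta(m,t)$.

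Two questions remain open. First, we do not know the least degree from which $\rho_t(\Cm)=2t+1$ holds, and we do not claim that the thresholds in Theorem~\ref{thm:exact} are optimal. Second, when $t/m$ tends to a limit strictly between $0$ and $1$, the upper and lower bounds of Theorem~\ref{thm:all} have different leading terms. We expect the lower one to be correct, that is, $\rho_t(\Cm)=\beta(m,t)+o(m)$, but we have not proved this.

\end{document}
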